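\documentclass[english]{smfart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\chab}{\mathscr{C}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}

\title{A short proof that the space of closed subgroups of $\bR^n$ is simply connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The closed subgroups of $\bR^n$ form a compact space, which Kloeckner proved to be
simply connected by describing its singularities. We give an elementary proof that
needs no such description. The space is covered by $n+1$ open sets whose pairwise
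intersections are path connected, and two rescalings contract any loop lying in
one of these sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact group. Its closed subgroups are the points of a compact
space $\chab(G)$, the \emph{Chabauty space} of $G$, in which two subgroups are
near each other when they almost coincide inside a large compact set. The
construction goes back to \cite{Chabauty} and is surveyed in \cite{delaHarpe}.

For the line one gets a segment, running from $\bR$ to $\{0\}$ through the groups
$a\bZ$. For the plane, Hubbard and Pourezza found a $4$-sphere
\cite{Hubbard-Pourezza}. Other small groups behave much worse: Haettel showed that
$\chab(\bR\times\bZ)$ has uncountable fundamental group \cite{Haettel}. When
$n\geqslant 3$ the space $\chab(\bR^n)$ is not a manifold, but the main result of
\cite{Kloeckner} determines its fundamental group.

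\begin{theoalph}[Kloeckner]\label{theo:main}
The space $\chab(\bR^n)$ is simply connected, whatever the dimension $n$.
\end{theoalph}

Kloeckner's proof, the only one we know of, parametrizes a neighborhood of each
subgroup, shows that it is the product of a ball and a cone, and describes the link
of this cone as a stratified torus bundle over a join. A localization theorem for
relative homotopy then moves any loop into the contractible set of subgroups that
span $\bR^n$. Our purpose is to prove Theorem \ref{theo:main} without any of these
steps. We do not recover the stratification, which is a separate theorem of
\cite{Kloeckner}.

Here is the argument in outline. Call a vector subspace $V$ a \emph{core} of a
subgroup $\Gamma$ if, at some scale, $V$ is spanned by short vectors of $\Gamma$
and the points of $\Gamma$ outside $V$ are far from $V$. The subgroups having a
$k$-dimensional core form an open set $\cU_k$, and $\cU_0,\dots,\cU_n$ cover
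$\chab(\bR^n)$. Shrinking the core while stretching its orthogonal complement turns
a loop of $\cU_k$ into a loop of $k$-planes. Such a loop is contractible: replace
the planes by fine lattices in them, and let the mesh go to infinity. The same
shrinking and stretching joins every point of $\cU_k\cap\cU_\ell$ to a single
orbit of a connected group, so these intersections are path connected. The easy
half of van Kampen's theorem concludes.

Several ingredients are borrowed. The span of the vectors below a given scale, and
the rescaling of the small and large parts of a subgroup in opposite directions,
are used in \cite[Section 4]{Kloeckner} to build conical neighborhoods. For
lattices, rescaling along a distinguished subspace is classical in reduction theory
\cite{Ash,Grayson}. The proof of Lemma \ref{lemm:open} follows an argument that
Cornulier uses for the continuity of duality \cite[Section 3]{Cornulier}. What we
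add is the cover $(\cU_k)$, on which the rescalings are defined globally, so that
the local topology never has to be determined.

Section \ref{sec:cores} fixes notation and defines cores. Section \ref{sec:deform}
follows a core under perturbation and under rescaling, and Section \ref{sec:global}
proves Theorem \ref{theo:main}.

\section{Convergence and cores}\label{sec:cores}

Fix $n\geqslant 1$ (for $n=0$ the space is a point) and put $\chab=\chab(\bR^n)$.
We write $d$ for the Euclidean distance, $B(r)$ for the open ball of radius $r$
about the origin, and $\langle A\rangle$ for the linear span of $A$. The groups
$\bR^k$, $\bZ^k$ and $\bR^k\times\bZ^{\ell-k}$ are placed in $\bR^n$ using the first
vectors of the canonical basis $(e_i)$. The Grassmannian $G(k;n)$ has its usual
topology: $k$-planes converge when their orthogonal projectors do.

\subsection{Convergence}

All we need to know about $\chab$ is the standard description of its topology
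\cite[Proposition 2]{delaHarpe}: it is metrizable, and $\Gamma_j\to\Gamma$ if and
only if
\begin{itemize}
\item[(a)] each $x\in\Gamma$ is the limit of a sequence $x_j\in\Gamma_j$;
\item[(b)] each cluster point of a sequence $x_j\in\Gamma_j$ belongs to $\Gamma$.
\end{itemize}
This criterion shows at once that the action $\GL(n;\bR)\times\chab\to\chab$ and
the inclusion $G(k;n)\to\chab$ are continuous. So is the path $a\mapsto a\bZ^k$,
$a\in[0,\infty]$, with the conventions $0\bZ^k=\bR^k$ and $\infty\bZ^k=\{0\}$.

\subsection{Cores}

\begin{defi}
Let $\Gamma\in\chab$ and $r>0$. A vector subspace $V\subset\bR^n$ is an
\emph{$r$-core} of $\Gamma$ if
\begin{itemize}
\item[(C1)] $V$ has a basis made of elements of $\Gamma\cap B(r)$;
\item[(C2)] $d(x,V)>r$ for all $x\in\Gamma\smallsetminus V$.
\end{itemize}
A \emph{core} is an $r$-core for some $r$. For $0\leqslant k\leqslant n$, we let
$\cU_k$ be the set of $\Gamma\in\chab$ that have a core of dimension $k$.
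\end{defi}

For instance, $\cU_0$ consists of the discrete subgroups and $\cU_n$ of those that
span $\bR^n$. Let us record three consequences of the definition.

First, an $r$-core contains $\Gamma\cap B(r)$ by (C2), hence equals
$\langle\Gamma\cap B(r)\rangle$ by (C1). Thus the cores of $\Gamma$ are nested, and
there is at most one in each dimension.

Second, rounding coordinates in the basis of (C1) shows that an $r$-core satisfies
\begin{equation}\label{eq:dense}
V\subset(\Gamma\cap V)+B(nr).
\end{equation}

Third, the sets $\cU_k$ cover $\chab$, because $\langle\Gamma\rangle$ is an $r$-core
of $\Gamma$ for large $r$. They all contain the lattice
$$\Gamma_\bullet=2\bZ e_1+4\bZ e_2+\dots+2^n\bZ e_n,$$
of which $\bR^k$ is an $r$-core for $2^k<r<2^{k+1}$.

\section{Deformations}\label{sec:deform}

\subsection{Perturbation}

\begin{lemm}\label{lemm:open}
Suppose that $\Gamma_j\to\Gamma$ and that $V$ is a $k$-dimensional $r$-core of
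$\Gamma$. For large $j$, the group $\Gamma_j$ has a $k$-dimensional $r$-core $V_j$,
and $V_j\to V$. In particular $\cU_k$ is open, and the $k$-dimensional core is a
continuous map $\cU_k\to G(k;n)$.
\end{lemm}

\begin{proof}
Take a basis of $V$ in $\Gamma\cap B(r)$ and, using (a), approximate it by $k$
vectors of $\Gamma_j$. For large $j$ these are independent and lie in $B(r)$. Their
span $V_j$ tends to $V$ and satisfies (C1) for $\Gamma_j$, hence also
\eqref{eq:dense}.

Assume that (C2) fails for infinitely many $j$, and for these pick $x_j\in\Gamma_j$
with $0<d(x_j,V_j)\leqslant r$. Replacing $x_j$ by an integer multiple, we arrange
that
$$r/2\leqslant d(x_j,V_j)\leqslant r.$$
Subtracting an element of $\Gamma_j\cap V_j$ leaves this distance unchanged, so by
\eqref{eq:dense} we may also take $x_j\in B(nr)$. The sequence then has a cluster
point $x$, which lies in $\Gamma$ by (b) and satisfies
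$r/2\leqslant d(x,V)\leqslant r$. This contradicts (C2) for $\Gamma$.
\end{proof}

\subsection{Rescaling}\label{sec:rescale}

Let $V$ be an $r$-core and $W$ an $s$-core of $\Gamma$, with $V\subset W$; equality
is allowed. For $t\in(0,1]$, let $g_t$ be the linear map equal to multiplication by
$$t\ \text{ on } V,\qquad 1\ \text{ on } W\cap V^\perp,\qquad
t^{-1}\ \text{ on } W^\perp .$$
We set
$$\Gamma^t=g_t\Gamma\quad(0<t\leqslant1),\qquad \Gamma^0=V+(\Gamma\cap W).$$
These groups depend on $V$ and $W$, but not on $r$ and $s$.

The last one is easy to describe. We have $\Gamma^0=V\oplus\Lambda$, where $\Lambda$
is the orthogonal projection of $\Gamma\cap W$ to $V^\perp$. The group $\Lambda$ is
discrete by (C2) for $V$, and spans $W\cap V^\perp$ by (C1) for $W$. It is therefore
generated by a basis of $W\cap V^\perp$. Writing $k=\dim V$ and $\ell=\dim W$, we get
\begin{equation}\label{eq:orbit}
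\Gamma^0=\bR v_1+\dots+\bR v_k+\bZ v_{k+1}+\dots+\bZ v_\ell
\quad\text{for some basis $(v_1,\dots,v_n)$ of $\bR^n$.}
\end{equation}
In particular $\Gamma^0$ is closed.

\begin{lemm}\label{lemm:limit}
Fix $r$ and $s$. Let $\Gamma_j$ be a sequence in $\chab$, each term being given an
$r$-core $V_j$ and an $s$-core $W_j\supset V_j$, and let $t_j\to0$ in $[0,1]$. If
$\Gamma_j^0$ converges, then $\Gamma_j^{t_j}$ converges to the same limit.
\end{lemm}

\begin{proof}
For $\Gamma$, $V$, $W$ as above and $t\in(0,1]$, we claim that
$$\Gamma^t\cap B(s/t)\ \subset\ \Gamma^0\ \subset\ \Gamma^t+B(nrt).$$
Since $g_tx-x\in V$ for $x\in W$, we have $\Gamma^0=V+g_t(\Gamma\cap W)$. If
$x\in\Gamma\smallsetminus W$, then $d(g_tx,W)=d(x,W)/t>s/t$, and the first inclusion
follows. Multiplying \eqref{eq:dense} by $t$ gives
$V\subset g_t(\Gamma\cap V)+B(nrt)$, and the second follows.

Indices with $t_j=0$ need no argument. For the others, the second inclusion
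transfers (a) from $\Gamma_j^0$ to $\Gamma_j^{t_j}$, and the first transfers (b).
\end{proof}

\section{Simple connectedness}\label{sec:global}

\subsection{Intersections}

\begin{prop}\label{prop:connected}
For $0\leqslant k\leqslant\ell\leqslant n$, the set $\cU_k\cap\cU_\ell$ is path
connected.
\end{prop}

\begin{proof}
Let $\mathscr{O}$ be the set of all groups of the form \eqref{eq:orbit}. Changing
$v_1$ to $-v_1$ does not alter such a group, so $\mathscr{O}$ is the orbit of
$\bR^k\times\bZ^{\ell-k}$ under the matrices of positive determinant. Hence it is
path connected. It lies in $\cU_k\cap\cU_\ell$, since
$\langle v_1,\dots,v_k\rangle$ is an $r$-core for small $r$ and
$\langle v_1,\dots,v_\ell\rangle$ is an $s$-core for large $s$.

Now let $\Gamma\in\cU_k\cap\cU_\ell$, with cores $V\subset W$ of dimensions $k$ and
$\ell$. The map $t\mapsto\Gamma^t$ is continuous on $(0,1]$, and also at $0$ by
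Lemma \ref{lemm:limit} applied to a constant sequence. It joins
$\Gamma^0\in\mathscr{O}$ to $\Gamma^1=\Gamma$. For $t\in(0,1]$, the map $g_t$
preserves $V$ and $W$, lengthens no vector of $W$, and decreases neither the
distance to $V$ nor the distance to $W$. So $V$ and $W$ are cores of $\Gamma^t$,
and the path stays in $\cU_k\cap\cU_\ell$.
\end{proof}

\subsection{Loops in one open set}

\begin{prop}\label{prop:loops}
Every loop in $\cU_k$ is nullhomotopic in $\chab$.
\end{prop}

\begin{proof}
It is enough to find a free homotopy to a constant loop. Let
$\gamma:[0,1]\to\cU_k$ be a loop, and let $V(u)$ be the $k$-dimensional core of
$\gamma(u)$. By Lemma \ref{lemm:open}, $u\mapsto V(u)$ is a loop in $G(k;n)$.

We first deform $\gamma$ to this loop. Rescale $\gamma(u)$ as in Section
\ref{sec:rescale}, with both cores equal to $V(u)$, so that
$\gamma(u)^1=\gamma(u)$ and $\gamma(u)^0=V(u)$. The map $(u,t)\mapsto\gamma(u)^t$ is
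continuous where $t>0$, because $g_t$ depends continuously on $t$ and $V(u)$. If
$(u_j,t_j)\to(u,0)$, Lemma \ref{lemm:open} provides a single $r$ such that $V(u_j)$
is an $r$-core of $\gamma(u_j)$ for all large $j$. Lemma \ref{lemm:limit} then gives
$\gamma(u_j)^{t_j}\to V(u)$. The map is therefore a homotopy of loops.

It remains to contract $u\mapsto V(u)$. Lifting this path through the fiber bundle
$\Or(n)\to G(k;n)$, write $V(u)=h(u)\bR^k$ with $h:[0,1]\to\Or(n)$ continuous. The
matrix $h(1)^{-1}h(0)$ lies in the stabilizer $\Or(k)\times\Or(n-k)$ of $\bR^k$.
Choose a diagonal matrix $D$ with diagonal entries $\pm1$ such that
$$h(1)^{-1}h(0)D\in\SO(k)\times\SO(n-k),$$
and a path $c$ in this connected group from the identity to $h(1)^{-1}h(0)D$. After
replacing $h$ by $hc$, we still have $V(u)=h(u)\bR^k$, and now $h(1)=h(0)D$.
Consider the continuous map
$$[0,1]\times[0,\infty]\to\chab,\qquad (u,a)\mapsto h(u)(a\bZ^k).$$
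For each $a$ it is a loop in $u$, since $D$ preserves $a\bZ^k$. This loop is
$u\mapsto V(u)$ when $a=0$, and is constant equal to $\{0\}$ when $a=\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

The sets $\cU_k$ cover $\chab$, contain $\Gamma_\bullet$, and are path connected by
the case $k=\ell$ of Proposition \ref{prop:connected}. Thus $\chab$ is path
connected.

Let $\gamma$ be a loop based at $\Gamma_\bullet$; we argue as in
\cite[Lemma 1.15]{Hatcher}. As the $\cU_k$ are open, $\gamma$ can be cut into
finitely many consecutive arcs, the $i$-th of which lies in some $\cU_{k_i}$. By
Proposition \ref{prop:connected}, the point where the $i$-th arc meets the next can
be joined to $\Gamma_\bullet$ inside $\cU_{k_i}\cap\cU_{k_{i+1}}$. Inserting each of
these paths followed by its reverse, we see that $\gamma$ is homotopic to a product
of loops, each contained in one $\cU_{k_i}$. All factors are nullhomotopic by
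Proposition \ref{prop:loops}, hence so is $\gamma$. \qed

\end{document}
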